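# Rectilinear, HV and Upward Planarity of Partial 2-Trees in Near-Linear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give deterministic $O(n\log^2 n)$-time algorithms for rectilinear planarity, HV-planarity and upward planarity of all $n$-vertex partial 2-trees, over all planar embeddings. The best previous bounds were $O(n^2)$, $O(n^3\log n)$ and $O(n^2)$. For the same graphs we compute a bend-minimum orthogonal drawing in $\tilde O(n^{3/2})$ expected time, improving on $O(n^3\log^2 n)$. We also show that, up to a fixed scaling, every finite symmetric set of integers is the spirality set of a series-parallel graph whose size is near-linear in the largest element. Hence the constant-size descriptions behind earlier linear-time algorithms for subclasses do not exist in general.

## 1. Introduction

An *orthogonal drawing* is a planar drawing whose edges are chains of horizontal and vertical segments. We consider four problems. In each, the algorithm may choose the embedding.

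- *Bend minimization* asks for an orthogonal drawing with the fewest bends.
- *Rectilinear planarity* asks whether there is one with no bends.
- *HV-planarity* asks the same when each edge is prescribed to be horizontal or vertical.
- *Upward planarity* asks whether a digraph has a planar drawing in which every edge increases in the vertical direction.

Rectilinear and upward planarity are NP-complete [14]. Their complexity on series-parallel graphs, and more generally on *partial 2-trees* (graphs of treewidth at most two), has been studied since the $O(n^4)$ algorithms of [6, 8]. For orthogonal drawings, determining this complexity is a long-standing open problem [3, 9, 10, 17].

| Problem on partial 2-trees | Best previous bound | This paper |
|---|---|---|
| Rectilinear planarity | $O(n^2)$, Didimo, Kaufmann, Liotta, Ortali [10] | $O(n\log^2 n)$ |
| HV-planarity | $O(n^3\log n)$, Di Giacomo, Liotta, Montecchiani [7] | $O(n\log^2 n)$ |
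| Upward planarity | $O(n^2)$, Chaplick et al. [4] | $O(n\log^2 n)$ |
| Bend minimization | $O(n^3\log^2 n)$ [7] | $\tilde O(n^{3/2})$ |

Faster algorithms were known for special cases. Bend minimization takes linear time at maximum degree three [11]. Rectilinear planarity takes linear time for outerplanar graphs [12], and when no two parallel components share a pole [9, 10]. Ortali [17] recently obtained time $2^{O(k)}n$ for series-parallel graphs with $k$ vertices of degree four. Frati [13] related upward planarity of biconnected outerplanar digraphs to the Partition problem.

Graphs are simple, the model is the word RAM, and $\tilde O$ hides polylogarithmic factors.

**Theorem 1.** Rectilinear planarity, HV-planarity and upward planarity of an $n$-vertex partial 2-tree can be decided deterministically in $O(n\log^2 n)$ time. If the answer is yes, the embedding and angles of a drawing are found in the same time.

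There is no assumption on connectivity, on the outer face or, in the upward case, on the degrees.

**Theorem 2.** A bend-minimum orthogonal drawing of an $n$-vertex partial 2-tree of maximum degree at most four can be computed in $\tilde O(n^{3/2})$ expected time. It can also be computed deterministically in $O((b+1)\,n\log^3 n)$ time, where $b$ is the minimum number of bends.

The *spirality* of a drawn two-terminal component measures the net number of turns between its terminals [6]. The linear-time algorithm of [9] rests on the fact that, in its graph class, the set of feasible spiralities has one of six forms. The same paper shows that spirality $\Omega(\log n)$ can be necessary. General series-parallel graphs behave very differently.

**Theorem 3.**

(a) For every $N\ge2$ and every set of integers $X=-X\subseteq[-N,N]$, there is a series-parallel component with $O(N\log^4N)$ vertices whose set of rectilinear spiralities is exactly $16X$.

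(b) For infinitely many $n$ there is a rectilinear planar series-parallel graph on $n$ vertices in which every rectilinear drawing has a component of absolute spirality $\Omega(n/\log^2 n)$.

By (a), describing the spirality set of an $n$-vertex component can require $\Omega(n/\log^4 n)$ bits. We do not settle whether the factor $\log^2 n$ in Theorem 1 can be removed.

**Method.** We use dynamic programming over spiralities, as in [6], and record turn numbers of pieces of faces, as in [7]. The quadratic analyses bound the table of a component by its size. We bound it by the *distance between its terminals*, and these distances sum to $O(n)$. Series compositions are then evaluated by fast convolution along a balanced tree, as is standard for Subset Sum. Our formulation covers cut vertices and all choices of outer face in one pass. Unbounded degrees need a normal form (Section 5). Bends invalidate the distance bound and need a different amortization (Section 6).

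## 2. Angle assignments

Connected components can be drawn separately, so let $G=(V,E)$ be connected with $E\neq\emptyset$. Each edge has two opposite *darts*. A *corner* at $v$ is a pair $(d,d')$ of darts, with $d$ entering $v$ and $d'$ leaving $v$. It leads from the edge of $d$ to the edge of $d'$. An *assignment* consists of:

- a set of corners in which every dart occurs once as first and once as second member, and which links the edges at each vertex into a single cyclic order, the *rotation*;
- an *angle* $\alpha(c)\in\{0,\dots,4\}$ for each of these corners, with sum 4 at every vertex;
- an integer $\beta(d)$ for each dart, with opposite values on opposite darts.

Its *cost* is $\sum_{e\in E}|\beta(e)|$. The corners link the darts into closed walks, the *faces*. For a face, or a contiguous piece $W$ of a face, put
$$\operatorname{turn}(W)=\sum_{d\in W}\beta(d)+\sum_c\,(2-\alpha(c)),$$
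where $c$ ranges over the corners between consecutive darts of $W$.

An assignment is *valid* if one face, the *outer face*, has turn $-4$ and all others have turn $4$. In any assignment the turns of the faces sum to $4|E|-4|V|$. So a valid assignment satisfies Euler's formula, and its rotations form a planar embedding.

We consider four conditions.

- **(O)** All angles are at least 1.
- **(R)** (O) holds and $\beta=0$.
- **(HV)** (R) holds, and an angle is even exactly when its two edges have the same label.
- **(U)** $\beta=0$. An angle is 2 if one of its edges is incoming and the other is outgoing, and it is 0 or 4 otherwise.

We use two published characterizations.

1. A graph has an orthogonal drawing with at most $b$ bends if and only if it has a valid assignment of cost at most $b$ satisfying (O). The drawing can be constructed in $O(n+b)$ time [18]. Thus (R) characterizes rectilinear planarity. Also (HV) characterizes HV-planarity, after rotating the drawing if necessary.
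2. An acyclic digraph is upward planar if and only if it has a valid assignment satisfying (U) [1, 8]. This is [4, Theorem 1], with angles $0,2,4$ for the labels $-1,0,1$.

We first reject digraphs with a directed cycle under (U), and graphs with a vertex of degree above four under the other conditions. The *colour* of an edge at an endpoint is its HV label, or whether it is incoming or outgoing there. Each condition restricts an angle only in terms of the colours of its two edges.

An assignment *restricts* to any connected subgraph with at least one edge: keep $\beta$ and the induced rotations, and add the angles of corners that merge.

**Lemma 4.** A restriction of a valid assignment is valid. Its outer face is the face that contains the original outer face.

*Proof.* The subgraph is reached by repeatedly deleting an edge on a cycle, or a pendant edge with its leaf. Merging two corners lowers the total turn by 2. So the first operation merges two distinct faces of turns $t,t'$ into one of turn $t+t'-4$. The second merges two corners and removes a corner of angle 4, which leaves the turn of the face unchanged. ∎

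The turn of a simple path $Q$ is its turn in the restriction to $Q$. Reversing $Q$ negates it. If $\beta=0$, its absolute value is at most twice the length of $Q$.

**Lemma 5.** In a valid assignment, let $W$ be a piece of a face, running from $a$ to $b$.

(i) If $a=b$, then $|\operatorname{turn}(W)|\le 6$.

(ii) If $a\ne b$, and $Q$ is a simple path from $b$ to $a$ with no edge and no inner vertex on $W$, then $|\operatorname{turn}(W)+\operatorname{turn}(Q)|\le8$.

The bound in (ii) also holds for any two paths $W,Q$ whose concatenation is a simple cycle.

*Proof.* In (i) let $Q$ be empty. Restrict to the subgraph $H$ formed by $W$ and $Q$. Then $W$ is a piece of a face $f$ of $H$, with unchanged turn.

The closed walk $WQ$ repeats no dart. An edge that it traverses only once lies on a cycle of $H$, so the two darts of that edge lie on different faces. Hence the rest of $f$ uses no edge of $W$, and uses each edge of $Q$ at most once. It is therefore $Q$.

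By Lemma 4, $\operatorname{turn}(f)=\pm4$. This differs from $\operatorname{turn}(W)+\operatorname{turn}(Q)$ by one corner term in (i) and by two in (ii). Each such term lies in $[-2,2]$. For the last statement, first restrict to the cycle. ∎

## 3. A decomposition with small total terminal distance

Let $G$ be a partial 2-tree, so $|E|<2n$. Root its block-cut tree at a vertex $r$. The *top* of a block is its vertex closest to $r$. Let $D_v$ be the set of edges of all blocks below the vertex $v$. In particular $D_r=E$.

In each block $B$ choose an edge $e_B=st$, where $s$ is the top. Unless $B$ is a bridge, $B-e_B$ is two-terminal series-parallel with terminals $(s,t)$. Its *SP tree* has the edges as leaves. The inner nodes have at least two children, and series and parallel nodes alternate. All these trees can be computed in linear time [15].

We identify a node $X$ with its subgraph. Let $m(X)$ be its number of edges, and let $\delta(X)$ be the distance between its terminals within $X$.

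**Lemma 6.** $\sum_X\delta(X)=O(n)$, where $X$ ranges over the nodes of all SP trees.

*Proof.* Let $\Phi(X)$ be the sum of $\delta(Y)$ over all children $Y$ of parallel nodes in the subtree of $X$. We show by induction that
$$\Phi(X)\le 2m(X)-2\delta(X).$$
Both sides vanish at a leaf, and both are additive at a series node. At a parallel node with children $X_1,\dots,X_k$ we have $k\ge2$ and $\delta(X)=\min_i\delta(X_i)$. Therefore
$$\Phi(X)=\sum_i\bigl(\Phi(X_i)+\delta(X_i)\bigr)\le 2m(X)-\sum_i\delta(X_i)\le 2m(X)-2\delta(X).$$
So the children of parallel nodes contribute $O(n)$. Each parallel node contributes no more than one of its children. Every other node is a leaf or a root, and these contribute $O(n)$. ∎

We now build $E$ by merging disjoint edge sets, called *parts*. A part has one or two *terminals*, which include every vertex it shares with the remaining edges. Each single edge is a part with its two ends as terminals. The blocks $B$ are processed from the bottom up.

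1. For each vertex $v$ of $B$ other than the top, if $D_v\neq\emptyset$, merge $D_v$ into the part of some edge of $B$ at $v$. The terminals remain the ends of that edge.
2. Follow the SP tree. Merge the children of a series node along a balanced binary tree that respects their order. Merge the children of a parallel node one at a time, in a fixed order. Finally merge the root in parallel with the part of $e_B$. For a bridge, skip this step.
3. The resulting part has terminals $(s,t)$ and contains all edges at $t$. *Forget* $t$, leaving the single terminal $s$.
4. When all blocks with top $v$ are finished, merge their parts one at a time, in a fixed order. This gives $D_v$, with terminal $v$.

We call the merges in steps 1 and 4 *attachments*. There are $O(n)$ parts. Extend $\delta$ to parts, with value 0 when there is one terminal. Each level of the balanced tree of a series node $X$ contributes at most $\delta(X)$. Each parallel merge contributes at most the value of $\delta$ on the child just added. Lemma 6 gives
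$$\sum_{\text{parts }F}(\delta(F)+1)=O(n\log n).\tag{1}$$

## 4. The dynamic program

Fix one of the four conditions.

### Fragments and signatures

A *fragment* on a part $F$ consists of values $\beta$ on its darts, and a set of corners between its darts, with angles. These must obey the chosen condition. Each dart occurs at most once as first member and at most once as second member of a corner.

The corners link the darts into open and closed walks. At each vertex they link the edges of $F$ into linear and cyclic sequences, called open and closed *fans*. We require:

- At a vertex all of whose edges lie in $F$, there is just one fan. It is closed and has angle sum 4.
- At any other vertex of $F$, necessarily a terminal, all fans are open and have angle sum at most 4.
- All closed walks have turn 4, except that one may have turn $-4$.

One open walk starts on the first edge of each open fan, and one ends on its last edge. The *signature* of a fragment records:

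- for each open fan, its terminal, its angle sum, and the colours of its first and last edges;
- for each open walk, the fans where it starts and ends, and its turn;
- one bit, which is set if some closed walk has turn $-4$.

Signatures do not name edges, and are taken up to renumbering of the fans.

When $F_1$ and $F_2$ are merged, we combine their fragments by adding corners. Each new corner leads from the last edge of an open fan of one fragment to the first edge of an open fan of the other, at the same vertex. This concatenates fans and walks. The two signatures and the new corners determine whether the result is a fragment, and they determine its signature.

### Types and transitions

Let $K\ge 8$ be the absolute constant of Lemma 8 below. A *type* is a signature with at most $K$ open fans in which the turns are replaced by *offsets* in $[-16,16]$. There are $O(1)$ types.

For a part with terminals $(s,t)$, a type $\tau$ and an integer $x$, let $(\tau,x)$ denote the signature in which an open walk has turn

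- its offset plus $x$, if it runs from $s$ to $t$;
- its offset minus $x$, if it runs from $t$ to $s$;
- its offset, otherwise.

For one-terminal parts we use only $x=0$. When $F_1,F_2$ are merged into $F$, we relate their parameters $x_1,x_2,x$ by
$$
\begin{array}{lll}
\text{series:}& x=x_1+x_2+c, & |c|\le2;\\
\text{parallel:}& x_1=x+c_1,\ \ x_2=x+c_2, & |c_1|,|c_2|\le 8;\\
\text{attachment:}& x_1=x,\ \ x_2=0. &
\end{array}\tag{2}
$$
A *transition* consists of types $\tau_1,\tau_2,\tau$, constants as in (2), and a choice of new corners that combines $(\tau_1,x_1)$ and $(\tau_2,x_2)$ into $(\tau,x)$ for some solution of (2).

**A transition works for every solution of (2) with its constants.** Indeed, given two solutions, there is a function $\varphi$ on the terminals involved such that the parameter of each part with terminals $(s,t)$ changes by $\varphi(t)-\varphi(s)$. The turn of each open walk from $a$ to $b$ then changes by $\varphi(b)-\varphi(a)$. These changes telescope under concatenation and cancel on closed walks.

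So each merge has $O(1)$ transitions, and they can be listed in constant time.

### Tables

We define tables $T_{F,\tau}(x)\in\mathbb N\cup\{\infty\}$.

- A fragment on a single edge $(s,t)$ has a corner exactly at each end that has degree one in $G$. Let $\tau$ be the type for which $(\tau,x)$ is its signature whenever $\beta(s\to t)=x$. Under (O), put $T_{F,\tau}(x)=|x|$. Under the other conditions, put $T_{F,\tau}(0)=0$. All other entries are $\infty$.
- At a merge, $T_{F,\tau}(x)$ is the minimum of $T_{F_1,\tau_1}(x_1)+T_{F_2,\tau_2}(x_2)$ over all transitions into $\tau$ and all $x_1,x_2$ satisfying (2).
- When $t$ is forgotten, keep the types with no fan at $t$ and minimize over $x$.

Let $T^*$ be the entry of the final part $E$ for the type with no open fans and the bit set.

A valid assignment induces a fragment on every part $F$, by taking all corners between two darts of $F$. Call the assignment *tidy* if each of these fragments has at most $K$ open fans. When the maximum degree is at most four, every valid assignment is tidy.

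**Lemma 7.** If $T^*$ is finite, some valid assignment satisfying the condition has cost $T^*$. Conversely, every tidy valid assignment satisfying the condition has cost at least $T^*$. Under (R), (HV) and (U), both statements remain true if all entries with $|x|>2\delta(F)$ are set to $\infty$ during the computation.

*Proof.* By induction, a finite entry $T_{F,\tau}(x)$ is the cost of a fragment with signature $(\tau,x)$. A fragment on $E$ with the bit set is a valid assignment. This proves the first statement.

Now fix a tidy valid assignment. For each part $F$ with terminals $(s,t)$, choose a shortest $s$–$t$ path $P_F$ in $F$, from the bottom up. Concatenate the two paths at a series merge, take the shorter at a parallel merge, and keep the path at an attachment. Put $x_F=\operatorname{turn}(P_F)$.

These numbers satisfy (2). At a series merge, $c$ is one corner term. At a parallel merge, the two paths form a cycle, so their turns differ by at most 8 by Lemma 5. If $\beta=0$, then $|x_F|\le2\delta(F)$.

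We claim that the signature induced on $F$ is $(\tau_F,x_F)$ for some type $\tau_F$. Only the offsets need to be bounded. An open walk with equal ends has offset in $[-6,6]$ by Lemma 5(i). Let $W$ be an open walk from $s$ to $t$; the opposite direction is symmetric. If $F$ is a single edge, the offset is 0.

Otherwise, let $B$ be the block in which $F$ is built. Since $t$ has an edge outside $F$, the block $B$ is not a bridge and $F$ does not contain all of $B$. Take a cycle of $B$ through one edge in $F$ and one edge outside $F$. It contains a path $Q$ from $t$ to $s$ that meets $F$ only at its ends. Lemma 5 gives
$$|\operatorname{turn}(W)+\operatorname{turn}(Q)|\le8\qquad\text{and}\qquad|x_F+\operatorname{turn}(Q)|\le8.$$
So the offset of $W$ lies in $[-16,16]$, which proves the claim.

The assignment therefore supplies a transition at every merge. By induction, $T_{F,\tau_F}(x_F)$ is at most the cost of the assignment on $F$. ∎

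**Proof of Theorem 1.** By Lemma 7, and by Lemma 8 in the upward case, the answer is yes exactly when $T^*=0$. Each part $F$ has $O(1)$ tables, which are Boolean arrays indexed by $|x|\le2\delta(F)$.

A series transition is a shifted Boolean convolution. It takes $O(\delta(F)\log n)$ time by the fast Fourier transform. Every other operation takes $O(\delta(F)+1)$ time. By (1), the total is $O(n\log^2n)$.

To recover an assignment, trace the computation back from $T^*$. At each part this requires testing $O(\delta(F)+1)$ candidates. ∎

## 5. A normal form for upward drawings

Chaplick et al. [4] use the fact that the children of a parallel node take few distinct shapes in a drawing. We show that children, and also branches at cut vertices, can be sorted into a bounded number of runs.

**Lemma 8.** There is an absolute constant $K\ge 8$ such that, if $G$ has a valid assignment satisfying (U), then it has one in which every part has at most $K$ open fans.

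*Proof.* The open fans of $F$ at $v$ are the maximal intervals of edges of $F$ in the rotation at $v$. We modify a valid assignment in two steps.

**Step 1: cut vertices.** Treat each cut vertex $v$ in turn, changing only the rotation at $v$. A *branch* is a component of $G-v$ together with its edges to $v$. Its edges at $v$ are those of one block. Number the branches so that those in $D_v$ come first, in the order in which they are merged. By planarity no two branches *cross*, that is, alternate as $H,H',H,H'$ around $v$.

Choose a branch $H^*$ with a dart on the outer face, and an edge $e^*$ of $H^*$ at $v$. The branch $H^*$ lies in a single face of any other branch. So Lemma 4 gives:

$(*)$ For every branch $H\ne H^*$, the edge $e^*$ lies in a corner of the outer face of $H$.

Conversely, any assignment that has the same restriction to each branch, has no crossing at $v$, and satisfies $(*)$ is valid. To see this, cut the rotation at $e^*$ and take a branch $H\neq H^*$ of shortest span. As there are no crossings, its edges form an interval. By induction on the number of branches, the assignment without $H$ is valid. Inserting $H$ merges its outer face with a face $f$ of the rest. Two corners of angles $\alpha,\alpha'$ are replaced by two corners of total angle $\alpha+\alpha'-4$. So the merged face has turn $\operatorname{turn}(f)-4+4=\operatorname{turn}(f)$, as required.

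Now cut the rotation at its at most two nonzero angles and on both sides of $e^*$. This gives at most four *sectors*. Within a sector all angles are zero and all edges have the same colour. Suppose we permute edges within sectors, leaving the angles in place and keeping the relative order within each branch. This preserves (U), $(*)$, and the restriction to each branch. So it preserves validity, provided that it creates no crossing.

First move every branch that meets only one sector to the end of that sector, as an interval, and sort these branches by number. An interval crosses nothing.

Each remaining branch now forms an interval in every sector it meets. Indeed, another branch with an edge between two of its edges in that sector would be confined there, and so would have been moved.

Two non-crossing branches lie in complementary arcs of the rotation, and every sector they share contains an end of these arcs. So they share at most two sectors. If they share two, they appear in opposite orders in them. In particular, at most four branches meet three or more sectors.

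The branches that meet exactly two given sectors are thus nested like parentheses. They are consecutive in both sectors, because any branch between two of them is confined to those two sectors. Sort each such nested family by number. This creates no crossing.

The rotation at $v$ now consists of $O(1)$ runs, in each of which the branch number is monotone. Hence:

$(**)$ Any set of consecutively numbered branches occupies $O(1)$ intervals at $v$.

**Step 2: parallel nodes.** We use the standard description of the planar embeddings of a series-parallel block $B$. The edges of a node of its SP tree form an interval in the rotation of $B$ at each terminal of that node. The children of a parallel node appear in opposite orders at its two terminals.

Treat each parallel node of $B$ in turn. Let its terminals be $s,t$, and number its children $X_1,\dots,X_k$ in the order in which they are merged. Let $X_i^+$ be $X_i$ together with $D_v$ for all non-terminal vertices $v$ of $X_i$.

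*Mark* the corners of $B$ at $s$ and $t$ that have nonzero angle or contain edges of other blocks. By $(**)$, there are $O(1)$ marked corners.

List the children in embedding order. Remove from the list every child that has a marked corner between two of its own edges. Also remove the child, if any, for which the rest of $B$ does not lie in the outer face of $X_i^+$. There is at most one such child, since it encloses the outer face of $G$. Cut the list at the removed children, and between neighbours that are separated by a marked corner or by the outer face. This leaves $O(1)$ runs.

For a child in a run, the outer face of $X_i^+$ consists of a walk from $s$ to $t$, a walk from $t$ to $s$, and two corners of angle 4. Since this face has turn $-4$, the two walks have turns $\ell_i$ and $-\ell_i$ for some $\ell_i$.

The face between neighbours $X_i,X_j$ in a run has turn 4. It consists of one such walk from each of them, in opposite directions, and two corners of angle 0. Hence $\ell_i=\ell_j$. Moreover, all edges of the run at $s$ have the same colour, and likewise at $t$.

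Sort each run by number, keeping the restriction to each $X_i^+$ unchanged. This only replaces pieces of faces by pieces with the same ends and the same turn. So validity and (U) are preserved. The sequence of branches around each vertex is unchanged, and so is the order of the children of every other parallel node.

**Conclusion.** The children of each parallel node now form $O(1)$ sorted runs. Let $F$ be a two-terminal part built in the block $B$, and let $v$ be one of its terminals. The edges of $F\cap B$ form $O(1)$ intervals in the rotation of $B$ at $v$. By $(**)$, they also form $O(1)$ intervals in the rotation of $G$.

The other edges of $F$ at $v$, if any, are those of $D_v$, and $(**)$ applies to them. It also applies to every one-terminal part. All constants are absolute. ∎

## 6. Bend minimization

We now use condition (O). By Lemma 7, $T^*$ is the minimum number of bends, which is $O(n)$ [2]. The tables are indexed by all integers, and a short path no longer bounds $x$. We show that the tables are affine outside windows of near-linear total length.

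For two-terminal parts define $\lambda(F)$ as follows. It is 1 for an edge, the minimum of the two values at a series merge, their sum at a parallel merge, and unchanged by an attachment. It is at most the degree of a terminal in $F$, so $1\le\lambda(F)\le4$.

Every table $f$ of $F$ is either identically $\infty$, or finite everywhere with
$$|f(x+1)-f(x)|\le\lambda(F).\tag{3}$$
This follows by induction. A min-plus convolution inherits the Lipschitz constant of either argument, a sum adds the constants, and a minimum preserves them.

For integers $j$ and $\rho\ge0$, call $F$ *$(j,\rho)$-steep* if each of its finite tables $f$ satisfies
$$f(x+1)-f(x)\ge j\quad\text{and}\quad f(-x-1)-f(-x)\ge j\qquad\text{for all }x\ge\rho .$$
Decreasing $j$ or increasing $\rho$ weakens this property. The inequalities are preserved by taking a minimum of functions, so they can be checked one transition at a time.

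- **(S1)** An edge is $(1,0)$-steep. Attachments preserve steepness. Every two-terminal part is $(-4,0)$-steep, by (3).
- **(S2)** The parallel merge of a $(j_1,\rho_1)$-steep part and a $(j_2,\rho_2)$-steep part is $(j_1+j_2,\ \max(\rho_1,\rho_2)+8)$-steep. This is immediate from (2).
- **(S3)** The series merge of a $(j,\rho_1)$-steep part and a $(j,\rho_2)$-steep part is $(j,\ \rho_1+\rho_2+2)$-steep.

To prove (S3), let $x\ge\rho_1+\rho_2+2$ and write $f(x+1)=f_1(x_1)+f_2(x_2)$ with $x_1+x_2=x+1-c$. Then $x_i\ge\rho_i+1$ for some $i$. Lowering this $x_i$ by one shows that $f(x)\le f(x+1)-j$. The negative side is symmetric.

Consequently, if $F_1$ and $F_2$ are $(\lambda(F_i),\rho_i)$-steep, then their series or parallel merge $F$ is
$$(\lambda(F),\ \rho_1+\rho_2+8)\text{-steep}.\tag{4}$$
In particular, the part of each node $X$ of an SP tree is $(\lambda(X),8(m(X)-1))$-steep. These windows can have quadratic total length. The next lemma shrinks them, using the fact that every parallel merge raises the slope while slopes never exceed 4.

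**Lemma 9.** In $O(n)$ time one can compute integers $\rho(F)=O(n)$, with $\sum_F\rho(F)=O(n\log^2n)$, such that every two-terminal part $F$ is $(\lambda(F),\rho(F))$-steep.

*Proof.* For each inner node $X$ of an SP tree, choose a *heavy* child $Y$ with the most edges, and put $\mu(X)=m(X)-m(Y)$. Each edge lies in $O(\log n)$ non-heavy children, so $\sum_X\mu(X)=O(n\log n)$.

Say that $X$ is *$j$-good at $\rho$* if its part is $(\min(j,\lambda(X)),\rho)$-steep. Suppose the heavy child of $X$ is $j$-good at $\rho$. Every other child $Z$ is $(\lambda(Z),8(m(Z)-1))$-steep, and $\lambda(Z)\ge1$. By (S3) and (S2):

- if $X$ is a series node, it is $j$-good at $\rho+8\mu(X)$;
- if $X$ is a parallel node, it is $(j+1)$-good at $\rho+8\mu(X)$.

Follow heavy children from $X$ to get $X=X_0,X_1,\dots,X_h$, stopping when $h=16$ or a leaf is reached. Put
$$\rho(X)=8\sum_{i<h}\mu(X_i).$$
If $X_h$ is a leaf, it is 4-good at 0. Otherwise it is $(-4)$-good at 0, and eight of $X_0,\dots,X_{15}$ are parallel nodes. In both cases $X$ is 4-good at $\rho(X)$, which means that it is $(\lambda(X),\rho(X))$-steep.

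We have $\rho(X)\le8m(X)$. Each value of $\mu$ is counted at most 16 times, so $\sum_X\rho(X)=O(n\log n)$.

A single edge, with or without attachments, gets $\rho=0$. The remaining parts are the intermediate merges of children and the merges with $e_B$. Define their values by (4). Series merges are balanced and parallel nodes have at most three children. So each term $\rho(X)+8$ is counted $O(\log n)$ times. ∎

We use the following result of Chi, Duan, Xie and Zhang [5, Theorem 1.2]. The min-plus convolution of two increasing integer sequences of length $N$, with entries in $[0,O(N)]$, can be computed in $\tilde O(N^{3/2})$ expected time. A deterministic counterpart is given in [16].

**Proof of Theorem 2.** By (3) and Lemma 9, a finite table of $F$ has slope exactly $\lambda(F)$ to the right of $\rho(F)$, and exactly $-\lambda(F)$ to the left of $-\rho(F)$. We store it on $[-\rho(F),\rho(F)]$, and can then evaluate it anywhere in constant time. All operations other than series merges take time linear in the stored lengths.

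For a series transition and a given $x$, put $z=x-c$. We must minimize $f_1(y)+f_2(z-y)$ over $y$. This function is nonnegative, and it changes slope only in the windows $|y|\le\rho(F_1)$ and $|z-y|\le\rho(F_2)$. So it has a minimizer in one of these windows. For $|x|\le\rho(F)$, it therefore suffices to convolve the restrictions of $f_1,f_2$ to $[-N_F,N_F]$, where
$$N_F=\rho(F)+\rho(F_1)+\rho(F_2)+2.$$

By (3), the sequences $f_i(y)-f_i(-N_F)+5(y+N_F)$ are increasing, with entries in $[0,18N_F]$. Their convolution differs from the desired one by a known affine function. Lemma 9 gives $N_F=O(n)$ and $\sum_FN_F=O(n\log^2n)$. So the total expected time is
$$\sum_F\tilde O\bigl(N_F^{3/2}\bigr)=\tilde O(n^{3/2}).$$

For the deterministic bound, fix a threshold $q$ and compute $\min(T_{F,\tau}(x),q)$ instead. The truncated tables obey the same recurrences, followed by truncation, and they are determined by the same windows. A min-plus convolution with entries in $[0,q]$ is read off from the product of the polynomials $\sum_y u^{y+N_F}v^{f_i(y)}$. This takes $O(qN_F\log n)$ time for $q=O(n)$. Try $q=1,2,4,\dots$ until the final value is below $q$. The total time is $O((b+1)n\log^3n)$.

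In both algorithms, tracing back through a series merge only requires scanning the two windows, whatever the value of $x$. This yields an optimal assignment, and [18] turns it into a drawing. ∎

## 7. Spirality sets are arbitrary

### Composition rules

A *gadget* is a two-terminal series-parallel graph of maximum degree at most four whose terminals $s,t$ have degree at most three. Let $w$ be the average of the two terminal degrees. A *wire* is a gadget with $w=1$.

A *layout* of a gadget is a valid assignment satisfying (R) in which $s$ and $t$ lie on the outer face and all their other corners have angle 1. The outer face contains a walk from $s$ to $t$, of turn $\ell$, and a walk back, of turn $\ell'$. Validity gives $\ell+\ell'=2-2w$. The *spirality* of the layout is $\sigma=(\ell-\ell')/2$, so
$$\ell=\sigma+1-w,\qquad \ell'=-\sigma+1-w .$$
For a wire, $\sigma$ is the turn of a path from $s$ to $t$, as in [6, 9]. The *spirality set* of a gadget is the set of spiralities of its layouts. Mirroring shows that it is symmetric, so it is unchanged when the terminals are exchanged.

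We need the following cases of the composition rules of [6]. In each case, layouts of the whole restrict to layouts of the pieces by Lemma 4. Conversely, layouts of the pieces combine exactly when every new inner face has turn 4.

- **Series.** In a series composition at a vertex of degree four, $\ell=\ell_1+\ell_2+1$ and $\ell'=\ell'_1+\ell_2'+1$. So spirality sets add. In particular, adding a pendant edge at a terminal of degree three preserves the set.
- **Splicing.** Identify the last edge of one wire with the first edge of another. Again spirality sets add.
- **Parallel.** Compose gadgets in parallel, none of which is itself a parallel composition. They can appear in any order. The face between consecutive gadgets has turn $\ell_i'+\ell_{i+1}+2$, so the condition is $\sigma_{i+1}-\sigma_i=w_i+w_{i+1}$. The resulting spirality is $\sigma_1+w_2$ for two gadgets, and $\sigma_2$ for three wires.

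Let $\Theta(W_1,W_2,W_3)$ be the parallel composition of three wires, with a pendant edge added at each terminal. This wire admits $\sigma$ exactly when $W_1,W_2,W_3$ admit $\sigma-2,\sigma,\sigma+2$ in some order.

Below, intervals are intervals of integers, and $\pm A$ means $A\cup(-A)$. We first build series-parallel analogues of the tendrils of Garg and Tamassia [14].

**Lemma 10.** For every $k\ge2$ there is a wire $Z_k$ with $O(k^2)$ edges and spirality set $\{\pm k\}$.

*Proof.* A path with $j$ inner vertices has spirality set $[-j,j]$. Applying $\Theta$ to paths with 1, 1 and 3 inner vertices gives the set $\{\pm1\}$. Splicing $j$ copies gives a wire $U_j$ with set $\{-j,-j+2,\dots,j\}$.

We construct gadgets $H_j$ with terminal degrees 1 and 2 and spirality set $\{\pm(j+\frac12)\}$. Let $H_0$ be a 4-cycle through $s$, with an edge from the opposite vertex to $t$. The cycle must be a rectangle, and $(\ell,\ell')$ is $(0,-1)$ or $(-1,0)$.

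To get $H_{j+1}$, compose $H_j$ in parallel with $U_{j+3}$, and add a pendant edge at the terminal of degree three. The spiralities of $H_j$ and $U_{j+3}$ must differ by $\frac52$. If $H_j$ has spirality $j+\frac12$, then $U_{j+3}$ must have spirality $j+3$ or $j-2$. Only the first has the right parity, and it gives spirality $j+\frac32$. The negative case is symmetric.

Finally compose $H_{k-2}$ and $H_{k+1}$ in parallel so that both terminals have degree three, and add pendant edges. Their spiralities $\pm(k-\frac32)$ and $\pm(k+\frac32)$ must differ by 3. This holds exactly when the signs agree, and it gives $\pm k$. ∎

### Sums and intersections

For a finite symmetric set $X$, let $\kappa(X)$ be the least number of edges of a wire with spirality set $8X$. Using $Z_{8k}$, a splice of $2k$ copies of $Z_4$, and splicing in general, we get
$$\kappa(\{\pm k\})=O(k^2+1),\qquad\kappa([-k,k])=O(k+1),\qquad\kappa(X+Y)\le\kappa(X)+\kappa(Y).$$
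We can also intersect. If $X\cap Y\subseteq[-N,N]$, then
$$\kappa(X\cap Y)\le\kappa(X)+\kappa(Y)+O(N+1).\tag{5}$$
To see this, apply $\Theta$ to wires with the sets $8X$, $\ 8Y+\{\pm2\}$ and $8[-N,N]+\{\pm2\}$. Among $\sigma-2,\sigma,\sigma+2$, one number must be $0$ and two must be $\pm2$ modulo 8. This forces $\sigma\equiv0\pmod 8$. The conditions then say exactly that $\sigma/8\in X\cap Y\cap[-N,N]$.

Let $\Pi$ be the product of the odd primes up to some bound. By Chebyshev's estimates, these primes are $O(\log\Pi)$. For each such prime $p$, the sum of $\Pi/p$ copies of $\{\pm p\}$ is the set of odd multiples of $p$ in $[-\Pi,\Pi]$. This set has $\kappa=O(\Pi p)$. Intersecting over all $p$ gives
$$\kappa(\{\pm\Pi\})=O(\Pi\log^2\Pi).\tag{6}$$

**Proof of Theorem 3(b).** Replace two opposite edges of a 4-cycle by copies of the wire in (6). Give the four original vertices the angles of a rectangle, and choose layouts of the wires whose turns cancel around the cycle. This is a valid assignment satisfying (R).

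In any rectilinear drawing, the outer face has a dart outside one of the two wires. The rest of the graph then lies in the outer face of that wire, by Lemma 4. So the restriction to that wire is a layout, and its spirality is $\pm8\Pi$. Since $\Pi\le n=O(\Pi\log^2\Pi)$, we have $\Pi=\Omega(n/\log^2n)$. ∎

**Proof of Theorem 3(a).** We build successively more general sets.

*Pairs.* Let $0\le k\le N$, and take the least product $\Pi\ge N$ as above. Then $\Pi=O(N\log N)$. We have
$$\{\pm k\}=\bigl(\{\pm\Pi\}+[-(\Pi-k),\Pi-k]\bigr)\cap[-k,k].$$
So (5) and (6) give $\kappa(\{\pm k\})=O(N\log^3N)$.

*Masks.* For even $D\ge2$ and even $L\ge0$, let $M(D,L)=\{0\}\cup\pm[D,D+L]$. Put $a=D+L$ and $h=L/2$. Let $J=[a+D,a+D+L]$, with centre $c'$. For $c\in\{a-h,a+h\}$ the difference $c'-c$ is even, and
$$\pm\bigl([c-h,c+h]\cup J\bigr)=\Bigl\{\pm\tfrac{c'+c}2\Bigr\}+\Bigl\{\pm\tfrac{c'-c}2\Bigr\}+[-h,h].$$
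The intersection of these two sets is $\pm(\{a\}\cup J)$. Adding $\{\pm a\}$ and intersecting with $[-a,a]$ leaves exactly $M(D,L)$. Hence $\kappa(M(D,L))=O(a\log^3a)$.

*Shifted sets.* Let $L\ge2$ be a power of two. For a set $A$ of even integers in $[0,L-2]$, put
$$S_L(A)=\{0\}\cup\pm(L+A).$$
Let $g(L)$ be the maximum of $\kappa(S_L(A))$ over all such $A$. The set $S_2(A)$ is $\{0\}$ or $M(2,0)$, so $g(2)=O(1)$.

To build $S_{2L}(A)$, write $A=A_0\cup(L+A_1)$ with $A_0,A_1\subseteq[0,L-2]$. For $k\in\{L,2L\}$,
$$\bigl(S_L(A_i)+M(k,0)\bigr)\cap M(k+L,L-2)=\{0\}\cup\pm(k+L+A_i),$$
because every other element of the sum has absolute value below $k+L$.

Use this with $k=L$ for $A_0$ and with $k=2L$ for $A_1$. The two resulting sets both contain 0, and their union is $S_{2L}(A)$. The sum of a nonzero element from each has absolute value below $2L$ or at least $4L$. So adding the two sets and intersecting with $M(2L,2L-2)$ gives their union. Therefore
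$$g(2L)\le2g(L)+O(L\log^3L),$$
and $g(L)=O(L\log^4L)$.

*All sets.* Given $X=-X\subseteq[-N,N]$, let $L$ be the least power of two above $4N$. Then
$$2X=\bigl(S_L(2N+2X)+\{\pm(L+2N)\}\bigr)\cap[-2N,2N].$$
So $\kappa(2X)=O(N\log^4N)$, and the corresponding wire has spirality set $16X$. ∎

## References

1. P. Bertolazzi, G. Di Battista, G. Liotta, C. Mannino. Upward drawings of triconnected digraphs. *Algorithmica* 12, 1994.
2. T. Biedl, G. Kant. A better heuristic for orthogonal graph drawings. *Comput. Geom.* 9, 1998.
3. F. Brandenburg, D. Eppstein, M. T. Goodrich, S. Kobourov, G. Liotta, P. Mutzel. Selected open problems in graph drawing. *GD 2003*.
4. S. Chaplick, E. Di Giacomo, F. Frati, R. Ganian, C. N. Raftopoulou, K. Simonov. Testing upward planarity of partial 2-trees. *GD 2022*. arXiv:2208.12548.
5. S. Chi, R. Duan, T. Xie, T. Zhang. Faster min-plus product for monotone instances. *STOC 2022*. arXiv:2204.04500.
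6. G. Di Battista, G. Liotta, F. Vargiu. Spirality and optimal orthogonal drawings. *SIAM J. Comput.* 27, 1998.
7. E. Di Giacomo, G. Liotta, F. Montecchiani. Sketched representations and orthogonal planarity of bounded treewidth graphs. *GD 2019*. arXiv:1908.05015. Journal version in *J. Comput. Syst. Sci.*, 2022.
8. W. Didimo, F. Giordano, G. Liotta. Upward spirality and upward planarity testing. *SIAM J. Discrete Math.* 23, 2009.
9. W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Spirality and rectilinear planarity testing of independent-parallel SP-graphs. arXiv:2110.00548, 2021.
10. W. Didimo, M. Kaufmann, G. Liotta, G. Ortali. Rectilinear planarity of partial 2-trees. *J. Graph Algorithms Appl.* 27, 2023. arXiv:2208.12558.
11. W. Didimo, G. Liotta, G. Ortali, M. Patrignani. Optimal orthogonal drawings in linear time. arXiv:2502.03309. Conference version in *SODA 2020*.
12. F. Frati. Planar rectilinear drawings of outerplanar graphs in linear time. *Comput. Geom.*, 2022.
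13. F. Frati. Upward planarity testing of biconnected outerplanar DAGs solves partition. *Theor. Comput. Sci.*, 2024.
14. A. Garg, R. Tamassia. On the computational complexity of upward and rectilinear planarity testing. *SIAM J. Comput.* 31, 2001.
15. C. Gutwenger, P. Mutzel. A linear time implementation of SPQR-trees. *GD 2000*.
16. C. Jin, J. Park, B. Saha, Y. Xu. Deterministic monotone min-plus product and convolution. arXiv:2605.07150, 2026.
17. G. Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.
18. R. Tamassia. On embedding a graph in the grid with the minimum number of bends. *SIAM J. Comput.* 16, 1987.
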